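\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,tikz-cd}
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\U}{\mathrm U}
\newcommand{\I}{\mathrm I}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\sH}{\mathsf H}
\newcommand{\sC}{\mathsf C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
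\newcommand{\sh}{\sharp}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Quantum symmetric pairs and Langlands duality]{Quantum duality principle at roots of unity and Langlands duality for symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish the quantum duality principle for all quantum symmetric pairs $(\U,\U^\imath)$ of simple Lie algebras at roots of unity of arbitrary order, apart from a few small orders. The De Concini--Kac specialisation of $\U^\imath$ is free of finite rank over its Frobenius subalgebra. Up to signs, this subalgebra is the coordinate algebra of a Poisson homogeneous space attached to a subalgebra $\fk^\sh$ of $\g$ or of its Langlands dual. We also find the maximal dimension of the simple modules at every such order.

For orders divisible by $4$ (by $8$ in types $B,C,F$) we identify $\fk^\sh$ for every Satake diagram, and we attach to each simple module a twisted conjugacy class of the Langlands dual group. The subalgebra $\fk^\sh$ is a spherical centralizer, and it is almost never symmetric.
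\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\g$ be a complex simple Lie algebra, $\fk$ a proper symmetric subalgebra, and $(\U,\U^\imath)$ the associated quantum symmetric pair. At $q=1$ the De Concini--Kac form of $\U$ becomes the coordinate algebra of the dual Poisson group $G^*$ \cite{DCKP,DCP}. Song \cite{So} proved that the induced form of $\U^\imath$ becomes $\OO(K^\perp\backslash G^*)$. Song and Zhang \cite{SZ1} found the same algebra inside $\U^\imath$ at roots of unity of odd order, and used it to study simple modules.

The general theory of quantum symmetric pairs at roots of unity \cite{BSa,BS,SZ1,SZ2} has been confined to odd orders. At an even order, Lusztig's Frobenius map may exchange long and short roots, and Bao and Sale \cite{BSa} point out that a Satake diagram then need not remain a Satake diagram. So there is no evident candidate to replace $K$. Moreover, the Frobenius subalgebra of $\U$ is in general neither central nor normal, and it need not be commutative. In this paper we treat all orders.

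\subsection{}
Let $\zeta$ be a root of unity of order $N$, and let $\ell$ be the order of $\zeta^2$. Short roots have square length $2$. We put $d_\beta=(\beta,\beta)/2$ and assume throughout that $\ell>\max_\beta d_\beta$. Let $\ell_\beta$ be the order of $\zeta^{2d_\beta}$. The vectors $\beta^\sh=\ell_\beta\beta$ form a root system, with Lie algebra $\g^\sh$, adjoint group $G^\sh$ and root lattice $Q^\sh$. Thus $\g^\sh$ is $\g$ if all $\ell_\beta$ are equal, and is the Langlands dual of $\g$ otherwise.

Let $Z\subset\U_\zeta$ be the subalgebra generated by the $\ell_\beta$-th powers of the root vectors and the $K_\mu$, $\mu\in Q^\sh$. Put $Z^\imath=Z\cap\U^\imath_\zeta$. We equip $Z$ with a product $*$ which differs from the given one by signs (\S\ref{sec:twist}). The two products agree if $N$ is odd or if all $\ell_\beta$ are even. The black nodes $\I_\bullet$ of the Satake diagram define opposite parabolic subalgebras $\fp^\pm$ of $\g^\sh$.

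\begin{thmintro}\label{A}
There is an automorphism $\kappa$ of $\g^\sh$ with $\kappa(\fp^+)=\fp^-$, whose fixed subalgebra $\fk^\sh$ is coisotropic of dimension $\dim\fk$ and has the following property. If $L\subset G^{\sh*}$ is the connected subgroup with Lie algebra $(\fk^\sh)^\perp$, then there is a commutative diagram of Poisson algebras
\[
\begin{tikzcd}
\OO(L\backslash G^{\sh*})\arrow[r,hook]&\OO(G^{\sh*})\\
(Z^\imath,*)\arrow[u,"\sim"]\arrow[r,hook]&(Z,*).\arrow[u,"\sim"']
\end{tikzcd}
\]
Moreover, $\U^\imath_\zeta$ is a free left and right $Z^\imath$-module of rank
\[
\varrho=[Q^\theta:Q^\theta\cap Q^\sh]\prod_{\beta\in\Phi^+}\ell_\beta\prod_{\beta\in\Phi_\bullet^+}\ell_\beta .
\]
\end{thmintro}

For a sublattice $Y\subset Q$, let $\gamma(Y)$ be the number of distinct characters $\zeta^{(\mu,\cdot)}:Y\to\{\pm1\}$ with $\mu\in Y\cap Q^\sh$. Let $\tau$ be the involution of the Satake diagram, and let $\tau_0=-w_0$.

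\begin{thmintro}\label{B}
\emph{(1)} The maximal dimension $D$ of a simple $\U^\imath_\zeta$-module is given by
\[
D^2=\gamma(Q)\,\gamma(Q^\theta)\,\varrho\prod_{i\in\I/\tau\tau_0}\ell_i^{-1}.
\]
\emph{(2)} Suppose that $N$ is odd or that all $\ell_\beta$ are even. The action of $Z^\imath$ assigns to each simple module a $G^\sh$-conjugacy class in the coset $G^\sh\kappa\subset\operatorname{Aut}\g^\sh$. A class occurs if and only if one of its elements carries $\fp^+$ to $\fp^-$.
\end{thmintro}

In simply-laced type, (1) reads $D=2^c\ell^{(\dim\fk-\operatorname{rank}\fk)/2}$. Here $c=0$ for odd $N$. For even $N$, $2c$ is the sum of the ranks modulo $2$ of the form $(\,,\,)$ on $Q$ and on $Q^\theta$.

\subsection{}
All $\ell_\beta$ are even exactly when $4\mid N$, or $8\mid N$ in types $B,C,F$. In that case $\g^\sh$ is isomorphic to the Langlands dual of $\g$, and Theorem~\ref{A} attaches a dual pair to each symmetric pair.

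To describe it, let $\fsp_{2m-1}$ denote the stabiliser of a nonzero vector in $\fsp_{2m}$. For $2a\le m+1$ define $u_a\in O_m$, up to conjugacy, as follows. If $a$ is even, $u_a$ is unipotent of Jordan type $(3,2^{a-2},1^{m-2a+1})$. If $a$ is odd, $u_a$ is $-1$ on a line and is unipotent of type $(2^{a-1},1^{m-2a+1})$ on its orthogonal complement.

\begin{thmintro}\label{C}
Suppose that all $\ell_\beta$ are even. In types \emph{AII, DII, EIV} the automorphism $\kappa$ is an involution and $\fk^\sh\cong\fk$. The other types are given by the following tables, where $p\le p'$.
\[
\begin{array}{l|l|l|l}
&\fk&\g^\sh&\text{dual datum}\\\hline
\mathrm{AI}&\fso_n&\fsl_n&\fk^\sh=\fsp_{n-1}\\
\mathrm{AIII,\ AIV}&\mathfrak s(\fgl_p\oplus\fgl_{p'})&\fsl_{p+p'}&\kappa\text{ unipotent, }(2^p,1^{p'-p})\\
\mathrm{BI,\ BII}&\fso_p\oplus\fso_{p'}&\fsp_{p+p'-1}&\fk^\sh=\fsp_{p-1}\oplus\fsp_{p'-1}\\
\mathrm{CI}&\fgl_n&\fso_{2n+1}&\kappa=u_{n+1}\\
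\mathrm{CII}&\fsp_{2p}\oplus\fsp_{2p'}&\fso_{2p+2p'+1}&\kappa\text{ unipotent, }(2^{2p},1^{2p'-2p+1})\\
\mathrm{DI}&\fso_p\oplus\fso_{p'}&\fso_{p+p'}&\kappa=u_p\\
\mathrm{DIII}&\fgl_n&\fso_{2n}&\kappa\text{ unipotent, }(2^{2\lfloor n/2\rfloor},1^{2n-4\lfloor n/2\rfloor})
\end{array}
\]
In the following exceptional types $\kappa$ is unipotent, of the indicated class:
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
\mathrm{EII}&\mathrm{EIII}&\mathrm{EV}&\mathrm{EVI}&\mathrm{EVII}&\mathrm{EVIII}&\mathrm{EIX}&\mathrm{FII}&\mathrm G\\\hline
3A_1&2A_1&4A_1&(3A_1)'&(3A_1)''&4A_1&3A_1&A_1&\tilde A_1
\end{array}
\]
In types \emph{EI} and \emph{FI}, $\kappa=su$, where $s$ is an involution with fixed subalgebra $F_4$, respectively $B_4$, and $u$ is a long root element of the corresponding subgroup.
\end{thmintro}

In particular, the centralizer of $\kappa$ is reductive only in types AII, DII, EIV and in type AI with $n$ odd. We do not tabulate $\kappa$ at the remaining even orders, and we do not determine the dimensions of individual simple modules.

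\subsection{}
For odd $N$, prime to $3$ in type $G_2$, Theorems~\ref{A} and~\ref{B} correspond to results that Song and Zhang \cite{SZ1} prove for the simply connected form. They construct generators of $Z^\imath$ first. We instead obtain $L$ as the support of a cyclic module, and then recover $Z^\imath$ as its invariants. The transversal $\mathcal P$ and the use of Letzter's projection in \S\ref{sec:L} follow \cite{So}.

For $\U$ itself, even orders are studied by Tanisaki \cite{Ta} and, with a twisted form, by Losev, Tsymbaliuk and Vu \cite{LTV}. Explicit central elements of $\U^\imath_\zeta$ in type AI appear in \cite{HKP}. The trace argument in \S\ref{sec:deg} comes from the theory of tame valued division algebras \cite{TW}, and the lattice computation there is modelled on \cite{DCP}.

\section{Preliminaries}

\subsection{Quantum groups}
Let $\I$ index the simple roots $\alpha_i$, and let $Q\subset P$ be the root and weight lattices. The algebra $\U$ over $\C(q)$ has the usual generators $E_i,F_i,K_\mu$ ($\mu\in Q$). With $q_i=q^{d_i}$ and $K_i=K_{\alpha_i}$, our conventions are
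\[
[E_i,F_i]=\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\quad
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.
\]
Let $T_i=T''_{i,1}$ as in \cite{Lu}. A reduced word $(i_1,\dots,i_n)$ for $w_0$ gives positive roots $\beta_k$, root vectors $E_{\beta_k},F_{\beta_k}$, and monomials $E^y,F^x$, which we order by decreasing $k$.

Let $R=\C[q]_{(q-\zeta)}$ and $t=q/\zeta-1$. Let $\U_R$ be the $R$-subalgebra generated by the $E_i,F_i,K_\mu$, and put $\U_\zeta=\U_R/t\U_R$. Our assumption on $\ell$ implies that $\ell_i>\max(1,-a_{ij})$. Hence $\U_R$ is stable under the $T_i$, has the basis $E^yK_\mu F^x$, and is the localisation of the De Concini--Kac form \cite{DCK,DCP}. We use $\U^\pm,\U^{\ge0},\U^{\le0}$ for the usual subalgebras and for their specialisations.

We use the following consequence of Lusztig's Frobenius homomorphism (\cite[Ch.~35]{Lu}, \cite[\S4]{Ta}). \emph{The monomials $E^yK_\mu F^x$ with $\mu\in Q^\sh$ and with $x_k,y_k$ divisible by $\ell_{\beta_k}$ span a Hopf subalgebra $Z$ of $\U_\zeta$, which is independent of the reduced word.} Put $Z^{\ge0}=Z\cap\U^{\ge0}$, and define $Z^{\le0}$ and $Z^-$ similarly. Note that $\zeta^{(\mu,\nu)}=\pm1$ and $\zeta^{(\mu,\mu)}=1$ for $\mu\in Q^\sh$ and $\nu\in Q$.

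\subsection{Quantum symmetric pairs}
Let $(\I=\I_\circ\sqcup\I_\bullet,\tau)$ be a Satake diagram, and let $\theta=-w_\bullet\tau$. A node $i$ is \emph{real} if $\theta\alpha_i=-\alpha_i$. The lattice $Q^\theta$ is spanned by the $\alpha_j$ ($j\in\I_\bullet$) and the $\alpha_i-\alpha_{\tau i}$. Let $Q'$ be spanned by one simple root from each $\tau$-orbit in $\I_\circ$. Then $Q=Q^\theta\oplus Q'$, and $Q^\sh$ decomposes compatibly. Our reduced words for $w_0$ always begin with one for $w_\bullet$.

The right coideal subalgebra $\U^\imath$ is generated by the $E_j$ and $B_j=F_j$ for $j\in\I_\bullet$, the $K_\mu$ for $\mu\in Q^\theta$, and
\[
B_i=F_i+\varsigma_iY_iK_i^{-1},\qquad Y_i=T_{w_\bullet}(E_{\tau i})\qquad(i\in\I_\circ).
\]
The parameters $\varsigma_i\in\pm q^\Z$ are as in \cite[Definition 3.5]{BW}. If $\tau i\ne i$ and $(\alpha_i,\theta\alpha_i)\neq0$, then $i$, $\tau i$ and the black nodes joining them form a diagram of type $A_{r-1}$, and the conditions on the parameters give
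\begin{equation}\label{par}
\varsigma_{\tau i}/\varsigma_i\in\pm q^{r+2\Z}.
\end{equation}
Let $\MM$ be generated by the $E_j$ ($j\in\I_\bullet$) and the $K_\mu$ ($\mu\in Q^\theta$). We use Letzter's basis theorem (\cite{Le}, \cite[\S6]{Ko}). \emph{If monomials $F_J=F_{j_1}\cdots F_{j_s}$, $J\in\mathcal J$, form a basis of $\U^-$, then the corresponding monomials $B_J$ form a basis of $\U^\imath$ as a left $\MM$-module.} As in \cite{So}, we put $\U^\imath_R=\U^\imath\cap\U_R$ and $\U^\imath_\zeta=\U_R^\imath/t\U^\imath_R$.

\subsection{Poisson structures}
Let $\fb^\pm\supset\fh$ be the standard Borel subalgebras of $\g^\sh$. The double $\g^\sh\oplus\g^\sh$ carries the difference of the two Killing forms. It contains the diagonal copy of $\g^\sh$, and also
\[
\g^{\sh*}=\{(x_+,x_-)\in\fb^+\times\fb^-\mid\text{the $\fh$-components of $x_+$ and $x_-$ are opposite}\}.
\]
The dual Poisson group $G^{\sh*}$ is the corresponding connected subgroup of $G^\sh\times G^\sh$. A subalgebra of $\g^\sh$ is \emph{coisotropic} if its annihilator in $\g^{\sh*}$ is a subalgebra.

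The involution $\theta$ also acts on the roots of $\g^\sh$. Write $\fp^\pm=\fm\oplus\fa\oplus\fn^\pm$, where $\fn^\pm$ is the nilradical, $\fa=\fh^{-\theta}$, and $\fm$ is spanned by $\fh^\theta$ and the black root spaces. Put $d=\dim(\fa\oplus\fn^+)$. The Iwasawa decomposition of $\g$ shows that $d=\dim\g-\dim\fk$.

\subsection{The sign twist}\label{sec:twist}
Let $\Gamma=Q/2Q$. We grade $\U$ by $\Gamma\times\Gamma$, giving $E_i,F_i,K_\mu$ the bidegrees $(\alpha_i,0)$, $(0,\alpha_i)$, $(\mu,\mu)$. Then $\Delta\U_{a,b}\subset\bigoplus_c\U_{a,c}\otimes\U_{c,b}$. In the same way we grade $Z$ by $Q^\sh\times Q^\sh$. If $z\in Z$ has bidegree $(\mu,\mu')$ and $x\in\U_\zeta$ has bidegree $(a,b)$, then
\begin{equation}\label{comm0}
zx=\zeta^{(\mu,a)+(\mu',b)}xz .
\end{equation}
Indeed, for $z=E_i^{\ell_i}$ this follows from $[z,F_j]=0$, the Serre relation $(\operatorname{ad}E_i)^{\ell_i}E_j=0$, and $\Delta z=z\otimes1+K_i^{\ell_i}\otimes z$. The case $z=F_i^{\ell_i}$ is similar. The general case follows because $T_i$ acts on bidegrees by $s_i\times s_i$.

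Let $\Gamma_0\subset\Gamma_1$ and $\Gamma^\sh$ be the images in $\Gamma$ of $(1-\theta)Q$, $Q^\theta$ and $Q^\sh$. The pairing $\omega(\mu,\nu)=\zeta^{(\mu,\nu)}$ on $\Gamma^\sh$ is alternating. Each element of $\Gamma_1\cap\Gamma^\sh$ has a representative in $Q^\theta\cap Q^\sh$, so it pairs trivially with $\Gamma_0\cap\Gamma^\sh$. Choose an ordered basis $(a_k)$ of $\Gamma$ containing bases of all three subspaces. Define a bicharacter $\sigma$ by $\sigma(a_j,a_k)=\omega(a_j,a_k)$ if $j<k$ and $a_j,a_k\in\Gamma^\sh$, and by $\sigma(a_j,a_k)=1$ otherwise. Then
\[
\sigma(\mu,\nu)\sigma(\nu,\mu)=\omega(\mu,\nu)\ \text{ on }\Gamma^\sh,\qquad
\sigma(\Gamma_0,\Gamma_1)=\sigma(\Gamma_1,\Gamma_0)=1 .
\]
If $N$ is odd or all $\ell_\beta$ are even, then $\sigma=1$. Put
\[
x*y=\sigma(a,a')\sigma(b,b')\,xy\qquad(x\in\U_{a,b},\ y\in\U_{a',b'}).
\]
With this product and the original coproduct, $\U_R$ is again a Hopf algebra. The bidegrees of the two terms of $B_i$ are $(0,\alpha_i)$ and $((1-\theta)\alpha_i,\alpha_i)$. Hence $\U^\imath_R$ is graded by $\Gamma_1/\Gamma_0\times\Gamma$, and $x*y=\pm xy$ for homogeneous $x,y\in\U^\imath_R$. In particular $\U^\imath_R$ is closed under $*$.

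\emph{Until the end of \S\ref{sec:A} we use the product $*$.} Write $\sH=(\U_\zeta,*)$. By \eqref{comm0}, $Z$ is now commutative, so $\GG=\operatorname{Spec}Z$ is a connected algebraic group. For $a\in\Gamma$, let $t_a\in\GG$ be the point at which the $E_\beta^{\ell_\beta}$ and $F_\beta^{\ell_\beta}$ vanish and $K_\mu$ takes the value $\zeta^{(\mu,a)}\sigma(\mu,a)\sigma(a,\mu)$. Then $t_a^2=1$, and $t_a=1$ for $a\in\Gamma^\sh$. Formula \eqref{comm0} becomes
\begin{equation}\label{comm}
z\,x=x\,z^{a,b},\qquad z^{a,b}(g)=z(t_agt_b)\qquad(z\in Z,\ x\in\sH_{a,b}).
\end{equation}

Call an element \emph{even} if its bidegrees lie in $\Gamma^\sh\times\Gamma^\sh$. Then $Z$ lies in the centre of the even part of $\sH$. For $x,y\in Z$ choose even lifts $\tilde x,\tilde y\in\U_R$, and put
\[
\{x,y\}=t^{-1}[\tilde x,\tilde y]\bmod t .
\]
This is the restriction of the usual Poisson bracket on that centre.

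\subsection{Specialisation of $\U$}
For a subalgebra $\sC\subset\sH$ put $\sC^+=\sC\cap\ker\varepsilon$. The next lemma is due to Takeuchi \cite{Tk}.

\begin{lemma}\label{tak}
Let $\sC\subset\sH$ be a right coideal subalgebra such that $\sH$ is a free right $\sC$-module with a basis containing $1$. Let $\pi:\sH\to\sH/\sH\sC^+$ be the quotient map of coalgebras. Then $x\in\sC$ if and only if $(\pi\otimes\mathrm{id})\Delta x=\pi(1)\otimes x$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, apply the well-defined map $\pi(x)\otimes y\mapsto x_{(1)}\otimes S(x_{(2)})y$, with values in $\sH\otimes_\sC\sH$. It gives $x\otimes1=1\otimes x$, and hence $x\in\sC$.
\end{proof}

\begin{prop}\label{Z}
The algebra $Z$ is closed under the bracket. After rescaling the bracket by a constant, $\GG\cong G^{\sh*}$ as Poisson groups.
\end{prop}

\begin{proof}
The element $\Delta\tilde x$ differs from a lift of $\Delta x$ that is even in both factors by $t$ times a sum of tensors of bidegrees $(a,c),(c,b)$, with $a,b\in\Gamma^\sh$. By \eqref{comm} and $t_c^2=1$, such tensors commute with $\Delta Z$ modulo $t$. Therefore
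\begin{equation}\label{mult}
\Delta\{x,y\}=\{x_{(1)},y_{(1)}\}\otimes x_{(2)}y_{(2)}+x_{(1)}y_{(1)}\otimes\{x_{(2)},y_{(2)}\}.
\end{equation}
So $Z$ and $\{Z,Z\}$ generate a commutative subbialgebra $Z'$ of $\sH$.

Consider the quotient of $\sH$ by the $E_\beta^{\ell_\beta}$, $F_\beta^{\ell_\beta}$ and $K_{2\mu}-1$, $\mu\in Q^\sh$. It is a finite-dimensional pointed Hopf algebra. The image of $Z'$ in it is a commutative Hopf subalgebra. This image is therefore cosemisimple, and so it is spanned by grouplike elements. By \eqref{comm}, the map $\pi:\sH\to\sH/\sH Z^+$ factors through this quotient. Thus $\pi\{x,y\}$ is a combination of grouplike elements. By \eqref{mult} it is also primitive, so it is zero. Now \eqref{mult} and Lemma~\ref{tak} give $\{x,y\}\in Z$.

The cotangent space of $\GG$ at $1$ is thus a Lie bialgebra of dimension $\dim\g$. Let $e_i,f_i,h_\mu$ be the differentials of $E_i^{\ell_i},F_i^{\ell_i},K_\mu$. Then $h_\mu$ acts on vectors of weight $\nu$ by $(\mu,\nu)$, and $[e_i,f_j]=0$ for $i\ne j$. In the commutation formula for $E_i^{\ell_i}$ and $F_i^{\ell_i}$, the only term not divisible by $t^2$ is
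\[
[\ell_i]_i!\prod_{s=0}^{\ell_i-1}\frac{K_iq_i^{-s}-K_i^{-1}q_i^s}{q_i-q_i^{-1}} .
\]
With $\delta_i=\zeta^{d_i}-\zeta^{-d_i}$, this gives
\begin{equation}\label{EF}
\{E_i^{\ell_i},F_i^{\ell_i}\}=-2d_i\ell_i^2\,\delta_i^{-2\ell_i}\,(K_i^{\ell_i}-K_i^{-\ell_i}).
\end{equation}
After rescaling, the $e_i,f_i$ satisfy the Chevalley relations of $\g^\sh$. The Serre relations follow from finite-dimensional $\fsl_2$-theory. By dimension, the cotangent space is $\g^\sh$. Its cobracket sends $e_i$ to $h_{\alpha_i^\sh}\wedge e_i$, sends $f_i$ to $h_{\alpha_i^\sh}\wedge f_i$, and kills $\fh$. It is therefore a nonzero multiple of the standard cobracket.

Finally, $\GG$ and $G^{\sh*}$ are connected solvable groups. In each of them a self-centralizing maximal torus acts faithfully on the Lie algebra. So both have trivial centre, and both are the adjoint group of $\g^{\sh*}$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

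\subsection{Two Iwasawa decompositions}
Filter $\U$ by the degree in the $F_i$. Write $\sC=(\U^\imath_\zeta,*)$.

\begin{prop}\label{iwa}
The algebra $\sC$ is a right coideal subalgebra of $\sH$, and its leading terms span $\MM\U^-$. Moreover:
\begin{enumerate}
\item $\sH$ is a free right $\sC$-module with basis $E^yK_\nu$, where $\nu\in Q'$ and $y$ is supported outside $\Phi_\bullet$;
\item $\sH=\U^{\le0}\sC$.
\end{enumerate}
\end{prop}

\begin{proof}
By Nakayama's lemma we can choose $\mathcal J$ so that the $F_J$ form an $R$-basis of $\U^-_R$. The leading term of $B_J$ is $F_J$. So, for either product, the $B_J$ form a basis of $\U_R$ as a left $\U_R^{\ge0}$-module. Letzter's theorem then gives $\U^\imath_R=\bigoplus\MM_RB_J$, which is a direct summand of $\U_R$. This proves the first assertions. It also proves (1), since the $E^yK_\nu$ form a basis of $\U^{\ge0}$ as a right $\MM$-module.

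For (2), let $\sH_0=\U^{\le0}\MM$. This subalgebra is stable under $T_{w_\bullet}$. Let $\sH_s$ be the span of products of elements of $\sH_0$ and at most $s$ factors $Y_i$. Apply $T_{w_\bullet}$ to the triangular decomposition. It shows that $\sH=\bigcup\sH_s$, and that $\sH_s$ is spanned over $\sH_0$ by words in the $Y_i$ and the $T_{w_\bullet}(E_j)$, $j\in\I_\bullet$, with at most $s$ letters $Y_i$. We have $T_{w_\bullet}(E_j)\in\sC$ and $\varsigma_iY_iK_i^{-1}\equiv B_i$ modulo $\sH_0$. Moving the factors $K_i$ to the left gives $\sH_s\subset\sH_0\sC+\sH_{s-1}$. Hence $\sH=\sH_0\sC=\U^{\le0}\sC$.
\end{proof}

\subsection{The subgroup $L$}\label{sec:L}
Let $v$ be the image of $1$ in $\overline\sH=\sH/\sH\sC^+$. The annihilator of $v$ in $Z$ is an ideal, and it is the kernel of a map of coalgebras. Hence it defines a closed subgroup $L\subset\GG$, with $\OO(L)=Zv$. Lemma~\ref{tak} gives
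\begin{equation}\label{inv}
Z^\imath=\{z\in Z\mid z(lg)=z(g)\text{ for all }l\in L,\ g\in\GG\}.
\end{equation}
Put $Z_\MM=Z\cap\MM$. Let $\mathcal P\subset\GG$ be defined by $E_\beta^{\ell_\beta}=0$ for $\beta\notin\Phi_\bullet$ and $K_\nu=1$ for $\nu\in Q'\cap Q^\sh$. Then $\OO(\mathcal P)\cong Z_\MM Z^-$.

\begin{prop}\label{L}
The group $L$ is connected of dimension $d$, and it embeds in both $\operatorname{Spec}Z^{\ge0}$ and $\operatorname{Spec}Z^{\le0}$. The multiplication $L\times\mathcal P\to\GG$ is an isomorphism of varieties. The leading terms of $Z^\imath$ span $Z_\MM Z^-$.
\end{prop}

\begin{proof}
By Proposition~\ref{iwa}, $\overline\sH$ is a finitely generated module over $Z^{\ge0}$, and also over $Z^{\le0}$. The same holds for its submodule $\OO(L)$. Hence the two projections of $L$ are finite morphisms. The kernels of the two projections of $\GG$ are unipotent, so they contain no nontrivial finite subgroup. Both projections of $L$ are therefore closed embeddings.

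In particular $\OO(L)=Z^{\ge0}v$. The subalgebra $Z_\MM$ acts on $v$ by the counit, and the vectors $E^yK_\nu v$ of Proposition~\ref{iwa}(1) are independent. So $L$ maps isomorphically onto the kernel of $\operatorname{Spec}Z^{\ge0}\to\operatorname{Spec}Z_\MM$. This kernel is connected of dimension $d$. The variety $\mathcal P$ is the preimage in $\GG$ of a section of the last map. This gives $L\times\mathcal P\cong\GG$. By \eqref{inv}, restriction is an isomorphism $Z^\imath\to\OO(\mathcal P)$.

Define $\varpi:\sH\to\MM\U^-$ by $\varpi(E^yK_\nu x)=\varepsilon(E^yK_\nu)x$, for $x\in\MM\U^-$ and $E^yK_\nu$ as above. This map preserves the filtration and is the identity on $\MM\U^-$. So $c$ and $\varpi(c)$ have the same leading term for every $c\in\sC$. On $Z$, the map $\varpi$ is restriction to $\mathcal P$. The last assertion follows.
\end{proof}

\subsection{The Poisson bracket}
Since $Z$ is not central, a commutator of arbitrary lifts need not compute the bracket. The next lemma allows us to use lifts lying in $\U^\imath_R$.

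\begin{lemma}\label{ta}
We have $t_a\in L$ for every $a\in\Gamma_0$.
\end{lemma}

\begin{proof}
We may take $a=(1-\theta)\alpha_i$ with $i\in\I_\circ$. Since $B_iv=0$, we have $F_iv=-\varsigma_i(Y_iK_i^{-1})v$. This vector is nonzero by Proposition~\ref{iwa}(1), applied to a reduced word for which $Y_i$ is a root vector. By \eqref{comm}, its two expressions show that it is killed by the ideal of $Lt_{\alpha_i}$ and by the ideal of $t_aLt_{\alpha_i}$. These ideals cannot be comaximal. So the two subvarieties meet, and $t_a\in L$.
\end{proof}

\begin{prop}\label{poi}
The subalgebra $Z^\imath$ is closed under the bracket.
\end{prop}

\begin{proof}
The algebra $\U^\imath_R$ is graded by $\Gamma/(\Gamma_0+\Gamma^\sh)\times\Gamma/\Gamma^\sh$, and $Z$ lies in degree zero. So any $x,y\in Z^\imath$ have lifts $\hat x,\hat y\in\U^\imath_R$ of degree zero. Write $\hat x=\tilde x+tu$, where $\tilde x$ is even and the bidegrees of $u$ lie in $(\Gamma_0+\Gamma^\sh)\times\Gamma^\sh$. By \eqref{comm}, \eqref{inv} and Lemma~\ref{ta}, the element $u$ commutes with $y$ modulo $t$. The same holds with $x$ and $y$ exchanged. Hence $\{x,y\}$ is the reduction of $t^{-1}[\hat x,\hat y]$, which lies in $\U^\imath_R$.
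\end{proof}

\subsection{The final proof}
\begin{proof}[Proof of Theorem \ref{A}]
Let $\fk^\sh=(\operatorname{Lie}L)^\perp$. It consists of the differentials at $1$ of the elements of $Z^\imath$. By Proposition~\ref{poi} it is a subalgebra. It is therefore coisotropic, and its codimension is $d$. The diagram in the theorem is given by Proposition~\ref{Z} and \eqref{inv}.

In the associated graded algebra, and for either product, $\MM\U^-$ is free over $Z_\MM Z^-$ on each side. A basis consists of the $E^yK_\mu F^x$ with $0\le x_k,y_k<\ell_{\beta_k}$, with $y$ supported on $\Phi_\bullet$, and with $\mu$ running over representatives of $Q^\theta/(Q^\theta\cap Q^\sh)$. By Propositions~\ref{iwa} and~\ref{L}, $\U^\imath_\zeta$ is free over $Z^\imath$ of rank $\varrho$.

It remains to construct $\kappa$. The algebra $Z^\imath$ contains $Z_\MM$ and the $F_j^{\ell_j}$ for $j\in\I_\bullet$, so $\fm\subset\fk^\sh$. The two embeddings of $L$ give $\fk^\sh+\fb^\pm=\g^\sh$. By dimension,
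\begin{equation}\label{dec}
\g^\sh=\fk^\sh\oplus\fa\oplus\fn^+=\fk^\sh\oplus\fa\oplus\fn^-.
\end{equation}
Let $\mathfrak l$ be the sum of $(\fk^\sh)^\perp$ and the diagonal copy of $\fk^\sh$. This is Drinfeld's Lagrangian subalgebra \cite{Dr} of the double.

As $\fm\subset\fk^\sh$, any $(x_+,x_-)\in(\fk^\sh)^\perp$ has $x_\pm\in\fa\oplus\fn^\pm$. If $x_+=0$, then $x_-\in\fn^-$ is orthogonal to both $\fk^\sh$ and $\fb^-$, so $x_-=0$. The same holds with the signs exchanged. By dimension, $(\fk^\sh)^\perp$ projects isomorphically onto each of $\fa\oplus\fn^\pm$.

By \eqref{dec}, $\mathfrak l$ then projects onto both summands of the double. Since $\dim\mathfrak l=\dim\g^\sh$, it is the graph of an automorphism $\kappa$. The fixed subalgebra of $\kappa$ is $\fk^\sh$, and $\kappa(\fp^+)=\fp^-$.
\end{proof}

The proof also shows the following.
\begin{equation}\label{levi}
\text{$\kappa$ induces $\mathrm{id}_\fm\oplus(-\mathrm{id}_\fa)$ on $\fp^+/\fn^+=\fm\oplus\fa=\fp^-/\fn^-$.}
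\end{equation}
In particular, the class of $\kappa$ among the outer automorphisms is that of $\theta$, namely $\tau\tau_0$.

\section{Proof of Theorem \ref{B}}\label{sec:deg}

We return to the original product on $\U_\zeta$.

\subsection{Reduction to a lattice}
Let $\Lambda=\Z^{\Phi^+}\oplus\Z^{\Phi_\bullet^+}\oplus Q^\theta$. The leading terms of $\U^\imath_\zeta$ have the basis $E^yK_\mu F^x$, indexed by the $(x,y,\mu)\in\Lambda$ with $x,y\ge0$. Refine the filtration by ordering $x$ and $y$ lexicographically, and then by a total order on the group $Q^\theta$. By the Levendorskii--Soibelman relations (\cite[\S1.7]{DCK}), leading monomials multiply as in a quantum torus. In this torus the $E$'s commute with the $F$'s, the $K_\mu$ act as usual, and for $j<k$
\[
E_{\beta_j}E_{\beta_k}=\zeta^{(\beta_j,\beta_k)}E_{\beta_k}E_{\beta_j},\qquad
F_{\beta_j}F_{\beta_k}=\zeta^{(\beta_j,\beta_k)}F_{\beta_k}F_{\beta_j}.
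\]
Let $\Lambda_0\subset\Lambda$ be the lattice of exponents of its central monomials.

\begin{lemma}\label{deg}
We have $D^2=[\Lambda:\Lambda_0]$.
\end{lemma}

\begin{proof}
By \eqref{comm0}, $\U_\zeta$ is finite over its centre. So $\U^\imath_\zeta$ is a finitely generated PI domain. Its simple modules are finite-dimensional, and $D^2$ is the dimension of its division ring of fractions $\mathcal D$ over the centre of $\mathcal D$.

Leading monomials extend multiplicatively to $\mathcal D^\times$. Choose $c_1,\dots,c_s\in\mathcal D$ whose exponents represent $\Lambda/\Lambda_0$. Central elements have exponents in $\Lambda_0$, so the $c_j$ are independent over the centre. Thus $D^2\ge s$.

Let $u\in\mathcal D^\times$ have exponent in $\Lambda_0$. All conjugates of $u$ have the same leading monomial, with the same coefficient. By Wedderburn's factorisation theorem, the reduced trace $\operatorname{Trd}(u)$ is a sum of conjugates of $u$. So it is nonzero. Hence the $s$ linear forms $u\mapsto\operatorname{Trd}(uc_j^{-1})$ have no common nonzero zero, and $D^2\le s$.
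\end{proof}

Let $\Lambda^\sh\subset\Lambda$ be defined by $\ell_{\beta_k}\mid x_k$, $\ell_{\beta_k}\mid y_k$ and $\mu\in Q^\sh$. Then $[\Lambda:\Lambda^\sh]=\varrho$. The bidegrees of the monomials of $\Lambda$ and $\Lambda^\sh$ fill $Q^\theta\times Q$ and $(Q^\theta\cap Q^\sh)\times Q^\sh$, respectively. So \eqref{comm0} gives $[\Lambda^\sh:\Lambda^\sh\cap\Lambda_0]=\gamma(Q)\gamma(Q^\theta)$. Theorem~\ref{B}(1) now follows from Lemma~\ref{deg} and the next lemma.

\begin{lemma}
We have $[\Lambda_0+\Lambda^\sh:\Lambda^\sh]=\prod_{i\in\I/\tau\tau_0}\ell_i$.
\end{lemma}

\begin{proof}
Both sides make sense for every $N\ge1$. They are multiplicative functions of $N$, and they equal $1$ for $N=2$. So we may assume that $4\mid N$. Then $\zeta^{d_\beta}$ has order $2\ell_\beta$ for every $\beta$.

For $(x,y,\mu)\in\Lambda$, put $\nu=\sum x_k\beta_k$ and $\eta=\sum y_k\beta_k$, and let $\nu_{<k},\eta_{<k}$ be the partial sums. Put $\lambda=(\nu+\mu)/2$ and $\lambda'=(\eta-\mu)/2$. Commuting with the generators shows that $(x,y,\mu)\in\Lambda_0$ if and only if
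\begin{equation}\label{cen}
x_k\equiv\langle\beta_k^\vee,\lambda-\nu_{<k}\rangle,\quad
y_k\equiv\langle\beta_k^\vee,\lambda'-\eta_{<k}\rangle\pmod{\ell_{\beta_k}},\qquad
(\eta-\nu,Q^\theta)\subset2\ell\Z .
\end{equation}
The second congruence is imposed for $\beta_k\in\Phi_\bullet$, and the congruences include the integrality of the pairings.

Put $x(\lambda)_k=\langle\alpha_{i_k}^\vee,\lambda\rangle$, and let $y(\lambda)$ be the part of $x(\lambda)$ indexed by $\Phi_\bullet^+$. These vectors have weights $(1-w_0)\lambda$ and $(1-w_\bullet)\lambda$. By induction on $k$, the congruences in \eqref{cen} say that $x\equiv x(\lambda)$ and $y\equiv y(\lambda')$.

Let $P_1=\{\lambda\in P\mid\tau\lambda=\tau_0\lambda,\ (1-\tau)\lambda\in Q\}$. For $\lambda\in P_1$ put
\[
z(\lambda)=\bigl(x(\lambda),\,y(\tau\lambda),\,(1-\tau)\lambda\bigr)\in\Lambda .
\]
For this element $\nu+\mu=2\lambda$, $\eta-\mu=2\tau\lambda+(\theta-1)\lambda$ and $\eta-\nu=(\theta-1)\lambda$. Hence $z(\lambda)\in\Lambda_0$. We claim that $\Lambda_0\subset z(P_1)+\Lambda^\sh$.

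Let $(x,y,\mu)\in\Lambda_0$. Then $\lambda\in P$, and $-w_\bullet\lambda'=\tau\lambda'$ because $\theta\lambda'=\lambda'$. Modulo $Q^\sh$ we get $\nu\equiv(1+\tau_0)\lambda$ and $\eta\equiv(1+\tau)\lambda'$. Therefore
\begin{equation}\label{mu}
\mu\equiv(1-\tau_0)\lambda\equiv(\tau-1)\lambda'\pmod{Q^\sh}.
\end{equation}
We have $\eta-\nu=2(\eta-\lambda'-\lambda)$ and $(Q^\sh,Q)\subset\ell\Z$. So the last condition in \eqref{cen} gives $(\lambda'-\tau\lambda,Q^\theta)\subset\ell\Z$. Pairing with the black simple roots gives $y\equiv y(\tau\lambda)$. Pairing with the $\alpha_i-\alpha_{\tau i}$ and using \eqref{mu} shows that $(\tau-\tau_0)\lambda$ lies in
\[
P^\sh=\{\xi\in P\mid\ell_i\text{ divides }\langle\alpha_i^\vee,\xi\rangle\text{ for all }i\}.
\]
If $\tau=\tau_0$, then $\lambda\in P_1$ and $(x,y,\mu)\equiv z(\lambda)$ modulo $\Lambda^\sh$. Otherwise one of $\tau,\tau_0$ is trivial, so $\mu\in Q^\sh$ by \eqref{mu}. In that case $\lambda$ is congruent modulo $P^\sh$ to some $\lambda_0$ fixed by both $\tau$ and $\tau_0$, and $(x,y,\mu)\equiv z(\lambda_0)$. This proves the claim.

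The required index is thus $[P_1:z^{-1}(\Lambda^\sh)]$. If $\tau=\tau_0\ne1$, then $\g$ is simply-laced and $z^{-1}(\Lambda^\sh)=\ell P_1$, of index $\ell^{|\I|}$. In all other cases $P_1=P^{\tau\tau_0}$ and $z^{-1}(\Lambda^\sh)=P_1\cap P^\sh$. The formula follows in both cases.
\end{proof}

\subsection{Conjugacy classes}
\begin{proof}[Proof of Theorem \ref{B}(2)]
Here $\sigma=1$. For $g=(g_+,g_-)\in G^{\sh*}$ put $\kappa_g=\Ad(g_-)^{-1}\kappa\Ad(g_+)$. Since $\operatorname{Lie}L$ lies in the graph of $\kappa$, this depends only on the coset $Lg$.

Each $t_a$ has the form $(s_a,s_a)$, where $s_a$ lies in the maximal torus and $s_a^2=1$. For $a\in Q^\theta$, conjugation by $K_a$ preserves $Z^\imath$. By \eqref{comm}, $t_a$ then normalises $L$. So $\Ad s_a$ preserves $\fk^\sh$ and commutes with $\kappa$. Hence $\kappa_{t_agt_b}$ is conjugate to $\kappa_g$ for all $a\in\Gamma_1$ and $b\in\Gamma$.

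A simple module contains an eigenvector $w$ of $Z^\imath$, with eigenvalue some point $Lg$. If $c\in\U^\imath_\zeta$ has degree $(a,b)\in\Gamma_1/\Gamma_0\times\Gamma$, then \eqref{comm} and Lemma~\ref{ta} show that $cw$ lies in the eigenspace of $Lt_agt_b$. These vectors span the module, so the class of $\kappa_g$ is an invariant of it. By the freeness in Theorem~\ref{A}, every point $Lg$ occurs in some simple module.

Let $M,A\subset G^\sh$ be the connected subgroups with Lie algebras $\fm,\fa$. By \eqref{levi}, the $\kappa_g$ are exactly the elements $nm\kappa$ with $n\in\exp\fn^-$ and $m$ in the big cell of $M$. The elements of $G^\sh\kappa$ carrying $\fp^+$ to $\fp^-$ are the $nm\kappa$ with $m\in MA$. By \eqref{levi} again, conjugating by $a\in A$ replaces $m$ by $ma^2$, and conjugating by an element of $M$ conjugates $m$. So we can move $m$ into $M$, and then into a Borel subgroup of $M$ contained in the big cell.
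\end{proof}

\section{Proof of Theorem \ref{C}}

From now on all $\ell_\beta$ are even. Then $\sigma=1$ and $\zeta^{d_i\ell_i}=-1$. The class of $\kappa$ has dimension $d$. Let $K^\sh$ be the connected subgroup with Lie algebra $\fk^\sh$ in the simply connected cover $\widetilde G$ of $G^\sh$. By \eqref{dec}, the $K^\sh$-orbit of $\fb^+$ is open in the flag variety $\mathcal B$ of $\g^\sh$.

\subsection{Rank one computations}
\begin{lemma}\label{real}
If $i$ is a real node, then $\fk^\sh$ contains a nilpotent element $b_i\in f_i+\C h_{\alpha_i^\sh}+\C e_i$.
\end{lemma}

\begin{proof}
Here $Y_i=E_i$, so we may assume that $\g=\fsl_2$, and we drop the index $i$. By Proposition~\ref{L} there is a monic polynomial $p$ of degree $\ell$ with $p(0)=0$ and $p(B)\in Z$. Since $(EK^{-1})^\ell=-E^\ell K^{-\ell}$, the PBW basis gives
\[
p(B)=F^\ell-\varsigma^\ell E^\ell K^{-\ell}+\phi(K)
\]
for a Laurent polynomial $\phi$.

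Consider the baby Verma module with basis $v_j=F^jv_0$ ($0\le j<\ell$), where $Ev_0=0$, $F^\ell v_0=0$ and $Kv_0=cv_0$. The vector $v_0$ is cyclic for $B$. So the characteristic polynomial of $B$ is $p-\phi(c)$, and $\phi(c)=-\det B$. With $\delta=\zeta-\zeta^{-1}$ we have
\[
EK^{-1}v_j=\zeta\delta^{-2}(\zeta^{2j}-1)(1-c^{-2}\zeta^{2j-2})\,v_{j-1}.
\]
The matrix of $B$ is tridiagonal of even size, with zero diagonal. Putting $s=(\varsigma\zeta)^{\ell/2}\delta^{-\ell}$, we obtain
\[
\det B=s\prod_{\substack{0<j<\ell\\ j\text{ odd}}}(1-\zeta^{2j})(1-c^{-2}\zeta^{2j-2})=2s(1-c^{-\ell}).
\]
Let $e,f,h$ be the differentials of $E^\ell,F^\ell,K^\ell$. The differential of $p(B)$ is then $b=f-\varsigma^\ell e-2sh$.

We have $[h,e]=2\ell^2e$, and \eqref{EF} gives $[e,f]=-4\ell^2\delta^{-2\ell}h$. So the Killing form satisfies $\langle h,h\rangle=8\ell^4$ and $\langle e,f\rangle=-16\ell^4\delta^{-2\ell}$. Hence $\langle b,b\rangle=32\ell^4(\varsigma^\ell\delta^{-2\ell}+s^2)$. This vanishes because $\zeta^\ell=-1$.
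\end{proof}

\begin{lemma}\label{aiv}
If $\tau i\neq i$ and $(\alpha_i,\theta\alpha_i)\ne0$, then $\fk^\sh$ contains a nonzero nilpotent element commuting with $\fh^\theta$.
\end{lemma}

\begin{proof}
We work in the subdiagram of type $A_{r-1}$, with $i=1$ and $\tau i=r-1$. Let $\mathsf e_{jk}$ be the matrix units of $\fsl_r\subset\g^\sh$, acting on the basis $v_1,\dots,v_r$. The element $F_i$ commutes with $Y_i$, so it $q^2$-commutes with $Y_iK_i^{-1}$. Hence
\[
B_i^\ell=F_i^\ell+\varsigma_i^\ell(Y_iK_i^{-1})^\ell\in Z^\imath .
\]
Up to a scalar, its differential is $\mathsf e_{21}+c\,\mathsf e_{2r}=v_2\otimes\xi$, where $\xi=v_1^*+cv_r^*$.

The diagram automorphism $\tau$ of $\U_R$ preserves $Z$ and sends $Y_i$ to $Y_{\tau i}$. It acts on $\fsl_r$ by $\mathsf e_{jk}\mapsto(-1)^{j-k+1}\mathsf e_{r+1-k,r+1-j}$. By \eqref{par}, $(\varsigma_{\tau i}/\varsigma_i)^\ell=(-1)^r$ at $\zeta$. So the differential of $B_{\tau i}^\ell$ is a multiple of $w\otimes v_{r-1}^*$, where $w=v_r-cv_1$. Note that $\xi(w)=0$.

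Since $\fm\subset\fk^\sh$, we also have $v_{r-1}\otimes\xi\in\fk^\sh$. Therefore $\fk^\sh$ contains
\[
[w\otimes v_{r-1}^*,\,v_{r-1}\otimes\xi]=w\otimes\xi .
\]
This element is nilpotent. It lies in the $\fsl_2$ of the highest root of $\fsl_r$, and $\theta$ negates that root.
\end{proof}

\begin{cor}\label{nss}
\emph{(1)} If there is a real node, then $\kappa^2\neq1$.

\emph{(2)} In types \emph{AIII, AIV, DIII, EIII, EVII}, $\kappa$ is not semisimple.
\end{cor}

\begin{proof}
(1) If $\kappa^2=1$, then $\kappa$ preserves $\fp^+\cap\fp^-$. By \eqref{levi} it acts on $\fh$ as $\theta$. It then induces a nontrivial involution on the $\fsl_2$ of a real node. Such an involution fixes no nonzero nilpotent element, contrary to Lemma~\ref{real}.

(2) In these types $\kappa$ is inner. If it were semisimple, then $\fk^\sh$ would be reductive of full rank. By \eqref{dec}, the centralizer of $\fh^\theta$ in $\fk^\sh$ has dimension
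\[
\dim\fh^\theta+\#\{\beta>0\mid\theta\beta=-\beta\}.
\]
The second term equals $\dim\fa$. Indeed, in these types the restricted root system has type $C$ or $BC$, and only its longest roots have odd multiplicity. So this centralizer would be a Cartan subalgebra. But it contains a nonzero nilpotent element, by Lemma~\ref{real} or Lemma~\ref{aiv}.
\end{proof}

\subsection{Semi-invariants}
Let $\mathcal L(\lambda)$ be the line bundle on $\mathcal B$ with dominant weight $\lambda$, and let $\omega_i$ be the fundamental weights of $\g^\sh$.

\begin{lemma}\label{sq}
Let $\psi$ be a $K^\sh$-semi-invariant section of $\mathcal L(2\omega_i)$. If $i$ is black, then $\psi=0$. If $i$ is real, then $\psi$ is the square of a section of $\mathcal L(\omega_i)$.
\end{lemma}

\begin{proof}
Suppose that $\psi\ne0$. Then $\psi$ has no zero on the open orbit. Let $\mathbb P_i$ be the curve through $\fb^+$ swept out by the $SL_2$ of the node $i$. The bundle has degree $2$ on $\mathbb P_i$. If $i$ is black, then $\mathbb P_i$ lies in the open orbit, which is a contradiction.

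Let $i$ be real. The group $\exp\C b_i$ has exactly one fixed point on $\mathbb P_i$, so $\psi$ has a double zero there. The $K^\sh$-translates of $\mathbb P_i$ include the general fibre of the corresponding $\mathbb P^1$-fibration of $\mathcal B$. In characteristic zero, a reduced divisor meets the general fibre in a reduced scheme. So the divisor of $\psi$ is not reduced. As effective classes are dominant weights, this divisor is twice a divisor of class $\omega_i$.
\end{proof}

\begin{cor}\label{model}
If the Satake diagram is split, then every simple $\widetilde G$-module has a $K^\sh$-fixed line.
\end{cor}

\begin{proof}
Every node is real. The $b_i$ generate $\fk^\sh$, since their lowest terms $f_i$ generate a subalgebra of the same dimension. So $K^\sh$ is generated by unipotent subgroups, and it has no nontrivial character.

Consider the $\widetilde G$-invariant section of $\mathcal L(\omega_i)\boxtimes\mathcal L(-w_0\omega_i)$ on $\mathcal B\times\mathcal B$. It does not vanish at opposite Borel subalgebras. Pull it back along $\fb\mapsto(\fb,\kappa\fb)$. Since $\kappa$ acts on weights by $-w_0$ and $\kappa\fb^+=\fb^-$, we obtain a nonzero invariant section of $\mathcal L(2\omega_i)$. By Lemma~\ref{sq}, $\mathcal L(\omega_i)$ has a nonzero invariant section. Taking products proves the assertion.
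\end{proof}

Since $K^\sh$ has an open orbit on $\mathcal B$, this line is unique. Thus $\widetilde G/K^\sh$ is a model space, a class of spaces studied in \cite{GZ,AHV,Ln}.

\subsection{Classical types}
Let $V$ be the vector representation of $\g^\sh$. We use the standard formulas for the dimensions of unipotent classes \cite{CM}.

\emph{Types AI ($n\ge3$) and AII.} The automorphism $\kappa$ is outer. It is therefore defined by a nondegenerate bilinear form $S$ on $V$, and $\fk^\sh$ is the stabiliser of $S$. Apply Lemma~\ref{sq} to the quadratic form $S(v,v)$ and the node $1$.

In type AII this node is black, so $S$ is alternating. In type AI it is real, so $S=\omega+\lambda\otimes\lambda$, with $\omega$ alternating and $\lambda\in V^*$. Here $\lambda\neq0$ by Corollary~\ref{nss}(1). As $S$ is nondegenerate, $\omega$ has corank at most one, and $\lambda$ is nonzero on its kernel if the corank is one. For both parities of $n$ we get $\fk^\sh=\fsp_{n-1}$.

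\emph{Types AIII and AIV, including $\fsl_2$.} Lift $\kappa$ to $GL(V)$. It commutes with $\fh^\theta$. So it preserves the plane spanned by the highest and the lowest weight vector, which is a weight space of $\fh^\theta$. The $K^\sh$-orbit of the highest weight line is dense in $\mathbb P(V)$. Hence $\kappa$ satisfies a quadratic equation. By Corollary~\ref{nss}(2), we can rescale it so that $(\kappa-1)^2=0$. If $\kappa-1$ has rank $k$, the class has dimension $2k(p+p'-k)$. Since $d=2pp'$, we get $k=p$.

\medskip
In the remaining classical types, $\kappa$ lifts to an isometry of an orthogonal or symplectic form $\langle\,,\,\rangle$ on $V$. The lift is unique up to sign. Put $m=\dim V$ and $\psi(v)=\langle\kappa v,v\rangle$. The quadratic form $\psi$ defines an invariant section of $\mathcal L(2\omega_1)$.

\emph{Types CII and DIII.} The space $V$ is orthogonal and the node $1$ is black. By Lemma~\ref{sq}, $\psi$ vanishes on isotropic vectors, so $\kappa+\kappa^{-1}=2c$ is a scalar. We have $c=\pm1$. In type CII this holds because $m$ is odd, and in type DIII it follows from Corollary~\ref{nss}(2). So $\pm\kappa$ is unipotent of type $(2^{2k},1^{m-4k})$, and its class has dimension $2k(m-2k-1)$. Comparing with $d=4pp'$ gives $k=p$ in type CII. Comparing with $d=n(n-1)$ gives $k=\lfloor n/2\rfloor$ in type DIII.

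\emph{Type BI ($p\ge2$).} The space $V$ is symplectic and the node $1$ is real. By Lemma~\ref{sq} and Corollary~\ref{nss}(1), $\kappa-\kappa^{-1}$ has rank one. So $\kappa^2$ is a transvection. Up to sign, $\kappa$ is then a transvection on a nondegenerate subspace of dimension $2a$, and is $-1$ on its orthogonal complement, of dimension $2b$. The centralizer is $\fsp_{2a-1}\oplus\fsp_{2b}$, of codimension $2a(2b+1)$. Since $d=pp'$, we get $\{2a,2b+1\}=\{p,p'\}$.

\emph{Types CI and DI ($p\ge2$).} The space $V$ is orthogonal and the node $1$ is real. By Lemma~\ref{sq}, $\psi(v)=c\langle v,v\rangle+\lambda(v)^2$ with $c\in\C$ and $\lambda\in V^*$. We have $\lambda\ne0$, because $\kappa$ carries the highest weight line to the lowest one. So $\kappa+\kappa^{-1}-2c$ has rank one.

We first find $c$. Each pair of eigenvalues $s,s^{-1}\neq\pm1$ of $\kappa$ contributes an even number to this rank. In type DI, the generalised eigenspaces of $\pm1$ have even total dimension. If $c\neq\pm1$ the rank would then be even. Hence $c=\pm1$.

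In type CI we normalise $\det\kappa=1$. Let $V'$ be the three-dimensional space on which the $\fsl_2$ of the node $n$ acts. The isometry $\kappa$ carries the standard isotropic subspace of dimension $n-1$ to the opposite one. It therefore induces an isometry $\kappa'$ of $V'$, with $\det\kappa'=(-1)^{n-1}$ and $\psi(v)=\langle\kappa'v,v\rangle$ for $v\in V'$. Since $\kappa'$ commutes with the nilpotent element $b_n$, the element $(-1)^{n-1}\kappa'$ is unipotent. As $\kappa'+\kappa'^{-1}-2c$ has rank at most one, $c=(-1)^{n-1}$.

In both types we now replace $\kappa$ by $c\kappa$, so that $\kappa^{-1}(\kappa-1)^2$ has rank one. There are two possibilities. Either $\kappa$ is unipotent, with one block of size $3$ and all others of size at most $2$. Or $\kappa$ has a simple eigenvalue $-1$, and $(\kappa-1)^2=0$ on the complement. So $\kappa=u_a$ for some $a$. This element has determinant $(-1)^a$, and its class has dimension $a(m-a)$. In type DI, $d=pp'$ gives $a=p$. In type CI, $d=n(n+1)$ and $\det\kappa=(-1)^{n-1}$ give $a=n+1$.

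\emph{Types BII and DII.} In type BII of rank $n$ we have $d=2n$. The case $n=2$ is of type CII. For $n\ge3$, the nontrivial semisimple classes of $PSp_{2n}$ have dimension at least $4n-4>d$. So $\kappa$ is unipotent, and it is a transvection. In type DII we have $d=m-1$ and $\det\kappa=-1$. The eigenvalues $1$ and $-1$ then have odd multiplicities. The semisimple part of $\kappa$ therefore has a class of dimension at least $m-1$, with equality only if it is a reflection up to sign. Hence $\kappa$ is such a reflection.

\subsection{Exceptional types}
By the classification of semisimple automorphisms \cite[Ch.~8]{Ka}, the following table lists all nontrivial semisimple classes of dimension at most the largest value of $d$ in the row. We give the centralizer, followed by the dimension of the class.
\[
\begin{array}{l|l|l}
&d&\text{semisimple classes}\\\hline
G_2&8&A_2\,(6),\ A_1\tilde A_1\,(8)\\
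F_4&16,\,28&B_4\,(16),\ C_3A_1\,(28)\\
E_6\text{ inner}&32,\,40&D_5T_1\,(32),\ A_5A_1\,(40)\\
E_6\text{ outer}&26,\,42&F_4\,(26),\ C_4\,(42)\\
E_7&54,\,64,\,70&E_6T_1\,(54),\ D_6A_1\,(64),\ D_6T_1\,(66),\ A_7\,(70)\\
E_8&112,\,128&E_7A_1\,(112),\ E_7T_1\,(114),\ D_8\,(128)
\end{array}
\]
The minimal nontrivial unipotent classes of $A_1$, $A_2$, $B_4$, $D_5$, $F_4$, $D_6$, $E_6$, $E_7$ have dimensions $2,4,12,14,16,18,22,34$. It follows that there are only two classes of dimension $d$ that are neither semisimple nor unipotent. They are the classes $su$ of Theorem~\ref{C}, of dimensions $16+12$ and $26+16$.

In each inner row there is exactly one unipotent class of dimension $d$ \cite{CM}. It is the class stated in the theorem, except in type FI, where it is $A_1+\tilde A_1$. The semisimple classes of dimension $d$ consist of involutions, apart from those with centralizer $D_5T_1$ or $E_6T_1$.

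In type EIV only the involution is possible. In type FII, $\fm$ has type $C_3$ because the root lengths are exchanged. As $\fsp_6$ does not embed in $\fso_9$, $\kappa$ is not the involution. In every other type, Corollary~\ref{nss} excludes the semisimple classes.

It remains to exclude $A_1+\tilde A_1$ in type FI. Under the subalgebra $A_1\times G_2$ of $F_4$ we have
\[
\mathbf{52}=(\mathbf3,\mathbf1)\oplus(\mathbf1,\mathbf{14})\oplus(\mathbf5,\mathbf7),\qquad
\mathbf{26}=(\mathbf3,\mathbf7)\oplus(\mathbf5,\mathbf1).
\]
A short root vector of $G_2$ has a centralizer of dimension $3+6+5\cdot3=24$ in $F_4$. It therefore lies in the class $A_1+\tilde A_1$. Its centralizer contains the factor $A_1$, which fixes no nonzero vector of $\mathbf{26}$. This contradicts Corollary~\ref{model}, and the proof of Theorem~\ref{C} is complete. \qed

\section{Example: Dubrovin--Ugaglia Poisson structures}

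Let $(\g,\fk)=(\fsl_n,\fso_n)$ with $n\ge3$, and let $4\mid N$. The form $S$ defining $\kappa$ is triangular, since $\kappa\fb^+=\fb^-$, and its symmetric part has rank one. After rescaling the basis, and transposing if necessary, we have
\[
S=\begin{pmatrix}1&2&\cdots&2\\&1&\ddots&\vdots\\&&\ddots&2\\&&&1\end{pmatrix}.
\]
The map $Lg\mapsto\kappa_g$ identifies $\operatorname{Spec}Z^\imath$ with the space of unitriangular bilinear forms. Drinfeld's Lagrangian subalgebra at each point is the graph of the corresponding automorphism. So this is the Poisson homogeneous space found at $q=1$ in \cite[\S4]{So}, and its bracket is a multiple of the Dubrovin--Ugaglia bracket.

What changes is the point given by the trivial module. At $q=1$ it is the identity matrix, with stabiliser $\fso_n$. At $\zeta$ it is the matrix $S$, with stabiliser $\fsp_{n-1}$. By Theorem~\ref{B}, each simple module determines a congruence class of bilinear forms, up to scalars. At every even order $N=2\ell>2$, the maximal dimension of a simple module is
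\[
2^{\lfloor(n-1)/2\rfloor}\,\ell^{\lfloor(n-1)^2/4\rfloor}.
\]

\end{document}
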